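\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym,amsthm}
\usepackage[english]{babel}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem*{Main}{Theorem}
\newcommand{\g}{{\bf g}}
\newcommand{\h}{{\bf h}}
\newcommand{\m}{{\bf m}}
\newcommand{\n}{{\bf n}}
\newcommand{\p}{{\bf p}}
\newcommand{\q}{{\bf q}}
\newcommand{\s}{{\bf s}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bz}{{\bf z}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Lie's third theorem for global Bol loops}
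\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension, which real Bol algebras are tangent to global differentiable Bol loops. The criterion consists of Figula's necessary condition, that the Lie triple system meets no conjugate of the stabilizer subalgebra, and of two conditions on compact subalgebras. None of the three can be omitted in general. For solvable enveloping algebras and for complex Bol algebras the first condition suffices. The integrable complex Bol algebras are defined by polynomial identities, whereas the integrable real Bol algebras of dimension $5$ do not form a semialgebraic set.
\end{abstract}

\section{Introduction}

Lie's third theorem has a local and a global part. For Moufang loops both are valid: by results of Kuzmin, Kerdman and P.~T.~Nagy every real Malcev algebra belongs to exactly one simply connected analytic Moufang loop (cf.\ \cite{kuzmin}, \cite{kerdman}, \cite{ptnagy}). For the larger class of Bol loops Miheev and Sabinin established the local part, so that local analytic Bol loops are equivalent to Bol algebras (cf.\ \cite{miheev}). The global part fails already for the Lie triple system of the $2$-sphere. A basic problem of the theory is therefore to decide which Bol algebras are \emph{integrable}, that is, tangent to a connected differentiable global Bol loop. Equivalently, one asks which local analytic Bol loops are locally isomorphic to global ones.

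So far this problem has been treated for special classes. Nagy and Strambach studied Bruck loops and the Bol loops of dimension $2$ (\cite{loops}, Sections 11 and 25). Figula investigated the Bol loops of dimension $3$ in \cite{figula1}, \cite{figula2}, and those with a semisimple group of dimension at most $9$ in \cite{figula3}. G.~P.~Nagy obtained further global loops from exact factorizations of groups (\cite{gpnagy}), and Grishkov and Nagy showed that local and global loops differ also in the algebraic category (\cite{grishkov}). The question of integrability is raised again in the recent classification \cite{falcone} of the simple $3$-dimensional Bol algebras. The main general tool has been the necessary condition of \cite{figula1}, Lemma 3, which is condition (I) below. It is shown in \cite{figula1} that this condition is not sufficient, and the cases satisfying it are decided there one at a time, mostly by computing the exponential map.

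The purpose of this paper is to solve the problem for all finite-dimensional Bol algebras. Every Bol algebra is enveloped by a \emph{Bol triple} $(\g,\tau,\h)$. Here $\g$ is a Lie algebra, $\tau$ is an involutory automorphism with $(+1)$-eigenspace $\bk$ and $(-1)$-eigenspace $\m$, and $\h$ is a subalgebra with $\g=\m\oplus\h$. The Bol algebra is the space $\m$ with the operations
\begin{equation}\label{ops}
(X,Y,Z)=[[X,Y],Z],\qquad X\cdot Y=\pr[X,Y],
\end{equation}
where $\pr:\g\to\m$ is the projection along $\h$.

Let $G$ be the simply connected group of $\g$. We put $\s=\g/\rad\g$ and mark images in $\s$ by a bar. Let $\bu\subseteq\s$ be a $\tau$-invariant maximal compact subalgebra, that is, the fixed algebra of a Cartan involution commuting with $\tau$. Let $\hat\h$ be the smallest algebraic subalgebra of $\s$ containing $\bar\h$, and let $\hat H$ be its connected group in the adjoint group $\Int\s$. Finally choose a subalgebra $\bc\subseteq\bu$ which is conjugate under $\Int\s$ to the Lie algebra of a maximal compact subgroup of $\hat H$. Our results are collected in the following

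\begin{Main}
Let $B$ be a finite-dimensional real Bol algebra and let $(\g,\tau,\h)$ be any Bol triple enveloping $B$. Then $B$ is integrable if and only if the following conditions hold:
\begin{enumerate}
\item[\rm(I)] $\m\cap\Ad_g\h=0$ for all $g\in G$;
\item[\rm(II)] $\h$ contains a compact semisimple subalgebra, possibly zero, whose dimension is that of $\bar\bk\cap[\bu,\bu]$;
\item[\rm(III)] $\bu=[\bu,\bu]+(\bar\m\cap\bu)+\bc$.
\end{enumerate}
In this case $B$ belongs to exactly one simply connected differentiable Bol loop up to isomorphism, and this loop is analytic.

Condition {\rm(III)} may be omitted if $\s$ has no $\tau$-invariant ideal $sl_2(\R)$ on which $\tau$ is a Cartan involution. Both {\rm(II)} and {\rm(III)} may be omitted if $\s$ has no non-compact $\tau$-invariant simple ideal, in particular if $\g$ is solvable. They may also be omitted if $\hat\h$ is reductive in $\s$.

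A complex Bol algebra, enveloped by a complex Bol triple, is tangent to a complex analytic global Bol loop if and only if {\rm(I)} holds. For complex triples {\rm(I)} is equivalent to the identity
\begin{equation}\label{identity}
\det\big(\pr\circ\, e^{\ad X}|_{\m}\big)=\exp\tr\big(\pr\circ\ad X|_{\m}\big)\qquad(X\in\g).
\end{equation}
\end{Main}

As in \cite{loops} and \cite{figula1}, a Bol loop will be regarded as a decomposition $G=SH$, where $S$ is the symmetric space of $\m$. The new step is to admit subalgebras $\h$ which are larger than a complement of $\m$, and to ask when $S\times H\to G$ is a quasifibration. This property can be proved by induction along intermediate subalgebras, which reduces the problem to affine, reductive and parabolic stabilizers. The reductive case uses shortest elements of double cosets, a device familiar from the theory of symmetric subgroups (cf.\ \cite{matsuki}, \cite{miebach}). Conditions on maximal compact subgroups play a similar role for factorizations of reductive groups and for proper actions (cf.\ \cite{onishchik}, \cite{kobayashi}). Fundamental groups were used to exclude stabilizers of loops in \cite{figula3}.

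In the last section we show that each of the three conditions is needed, and that over $\R$ no finite system of polynomial equations and inequalities can replace them.

\section{Bol algebras and their enveloping triples}

A loop $L$ with left translations $\lambda_a:y\mapsto ay$ is a \emph{Bol loop} if all products $\lambda_a\lambda_b\lambda_a$ are left translations. It is \emph{differentiable} if $L$ is a manifold on which the multiplication and both divisions are of class $C^\infty$. All Lie algebras are finite-dimensional, and they are real outside Section 8. The connected subgroup belonging to a subalgebra is denoted by the corresponding capital letter and carries its Lie group topology.

We use two facts from \cite{miheev} and \cite{loops}, which are summarized in \cite{figula1}, Section 2. First, the left translations of a connected differentiable Bol loop $L$ form a submanifold $\Lambda\cong L$ of the connected Lie group $G_L$ which they generate topologically. If $\m_L=T_1\Lambda$ and $\h_L$ is the Lie algebra of the stabilizer of the identity of $L$, then $\g_L=\m_L\oplus\h_L$. Moreover $\m_L$ is a Lie triple system generating $\g_L$, one has $\exp\m_L\subseteq\Lambda$, and $\h_L$ contains no non-zero ideal of $\g_L$. The tangent Bol algebra of $L$ is $\m_L$ with the operations (\ref{ops}).

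Secondly, every Bol algebra $B$ is obtained by (\ref{ops}) from some Lie algebra $\bl=B\oplus\bl_0$ with a subalgebra $\bl_0$. We may assume $\bl=B+[B,B]$. Put
\[ \g=\{(X+Y,-X+Y);\ X\in B,\ Y\in[B,B]\}\subseteq\bl\times\bl, \]
let $\tau$ interchange the components, and let $\h$ be the preimage of $\bl_0$ under the first projection. This is a Bol triple enveloping $B$. The same construction works over $\C$.

More generally, a \emph{triple} $(\g,\tau,\h)$ consists of a Lie algebra, an automorphism with $\tau^2=1$ and an arbitrary subalgebra. We keep the notation $\bk,\m,\s,\hat\h$. The triple is \emph{transversal} if
\[ \m+\Ad_g\h=\g\quad\hbox{for all }g\in G. \]
For a Bol triple this is condition (I).

Now let $G$ be any connected group of $\g$ to which $\tau$ lifts. It acts on itself by $g*x=gx\tau(g)^{-1}$, and we put $S=G*1\cong G/G^\tau$. If $\tau(s)=s^{-1}$, then $\tau_s=\Ad_s\circ\,\tau$ is involutory. Let $\m_s$ be its $(-1)$-eigenspace. After right translation to $1$, the tangent space at $s$ of the manifold $\{s;\ \tau(s)=s^{-1}\}$ is $\m_s$, and that of the orbit $G*s$ is $(1-\tau_s)\g=\m_s$. Hence $S$ is a component of this manifold and is closed in $G$. For $r,s\in S$ we have $s^{-1}\in S$ and $rsr=r*s\in S$.

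The main object of this paper is the map
\[ \Psi:S\times H\to G,\qquad\Psi(s,h)=sh. \]
For $s=g*1$ the image of its differential at $(s,h)$ is the right translate of
\begin{equation}\label{diff}
\m_s+\Ad_s\h=\Ad_g\big(\m+\Ad_{\tau(g)^{-1}}\h\big).
\end{equation}
Thus $\Psi$ is a submersion if and only if the triple is transversal.

\begin{Prop}\label{global}
Let the Bol triple $(\g,\tau,\h)$ envelop $B$ and let $G$ be simply connected. Then $B$ is integrable if and only if $\Psi$ is a diffeomorphism. In this case $G/H$ is an analytic Bol loop, and every simply connected differentiable Bol loop with tangent algebra $B$ is isomorphic to it.
\end{Prop}

\begin{proof}
Let $\Psi$ be a diffeomorphism. Then $H$ is closed and $S$ is the image of an analytic section $\sigma:G/H\to G$. Define $xy=\sigma(x)y$ on $G/H$. For $s\in S$ the equation $saH=bH$ is equivalent to $(\tau(a)^{-1}*s)H=\tau(a)^{-1}bH$, and so it has the unique solution $s=\tau(a)*\sigma(\tau(a)^{-1}bH)$. Hence $G/H$ is an analytic loop. It is a Bol loop because $rsr\in S$ for $r,s\in S$. Its tangent algebra is $B$, since the kernel of the action of $G$ lies in $H$.

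Conversely let $L$ be a connected differentiable Bol loop and let $\iota:\m\to\m_L$ be an isomorphism of Bol algebras. The operations and identities of $L$ lift to the universal covering, so we may assume that $L$ is simply connected. Consider the ideal $\g_0=\m+[\m,\m]$ of $\g$ and put $\h_0=\h\cap\g_0$.

The graph $\m^*$ of $\iota$ generates the subalgebra $\g^*=\m^*+[\m^*,\m^*]$ of $\g_0\times\g_L$, which projects onto both factors. Let $\h^*$ be the span of the elements $[X,Y]-X\cdot Y$ with $X,Y\in\m^*$. Then $\g^*=\m^*+\h^*$. The preimages of $\h_0$ and of $\h_L$ in $\g^*$ contain $\h^*$ and meet $\m^*$ trivially, so both are equal to $\h^*$. Therefore the kernel of $\g^*\to\g_0$ projects isomorphically onto an ideal of $\g_L$ contained in $\h_L$, and it vanishes. Thus $\iota$ extends to an epimorphism $\rho:\g_0\to\g_L$ with $\rho^{-1}(\h_L)=\h_0$.

The normal subgroup $G_0$ is closed and simply connected. We obtain $\rho:G_0\to G_L$, and $L=G_0/H_0$ because $L$ is simply connected. Since $\g=\g_0+\bk$, we have $S=G_0*1$. The group $G_0$ is generated by the elements $e^X$ with $X\in\m$, and $e^X*s=e^Xse^X$. Hence $\rho(S)\subseteq\Lambda$. With the product $rs^{-1}r$ both $S$ and $\Lambda$ are connected symmetric spaces, and $\rho:S\to\Lambda$ is a homomorphism with bijective differential at $1$. Such a map is a local affine isomorphism of the canonical connections, which are complete (cf.\ \cite{loos}, Chapter II). Hence it is a covering, and here a diffeomorphism. It follows that $S\times H_0\to G_0$ is a diffeomorphism.

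Finally $G=G_0H$, and $H/(H\cap G_0)\cong G/G_0$ is simply connected, so that $H\cap G_0=H_0$. Therefore $\Psi$ is bijective. For $g\in G_0$ the space $\m+\Ad_g\h$ contains $\m+\Ad_g\h_0=\g_0$ and hence equals $\g$. So the triple is transversal and $\Psi$ is a diffeomorphism. The loop $L=G_0/H_0=G/H$ has the left translations $\rho(S)$, and thus it is the loop constructed above.
\end{proof}

\section{Reduction by means of intermediate subalgebras}

A continuous map $f:E\to Y$ is a \emph{quasifibration} if for each $y\in Y$ the inclusion of $f^{-1}(y)$ into the homotopy fibre over $y$ is a weak homotopy equivalence (cf.\ \cite{dold}). By a bundle we mean a surjective locally trivial map. Bundles are quasifibrations. The following standard properties are consequences of the exact homotopy sequence.
\begin{enumerate}
\item[(Q1)] If $p:E'\to E$ is a bundle, then $f$ is a quasifibration if and only if $fp$ is. If $p:Y\to Z$ is a covering, then $f$ is a quasifibration if and only if $pf$ is.
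\item[(Q2)] The map $f$ is a quasifibration if and only if its pull-back along a given bundle $Y'\to Y$ is.
\item[(Q3)] Let $p:Y\to Z$ be a bundle. If $pf$ and all restrictions $f_z:(pf)^{-1}(z)\to p^{-1}(z)$ are quasifibrations, then so is $f$. Indeed, the hypotheses on $p$ and $pf$ imply that $f_z$ and $f$ have the same homotopy fibres.
\item[(Q4)] If $f$ is a quasifibration of non-empty path connected spaces, then $f$ is surjective and the path components of a fibre correspond to the cosets of $f_*\pi_1(E)$ in $\pi_1(Y)$.
\end{enumerate}

We call a transversal triple \emph{complete} if $\Psi$ is a quasifibration. By (Q1) this does not depend on the choice of $G$. From now on $G$ is simply connected unless another choice is stated. For a transversal Bol triple $\Psi$ is a local diffeomorphism. So (Q4) and Proposition \ref{global} show that \emph{a Bol algebra is integrable if and only if its enveloping Bol triple is complete}.

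If $H$ is closed, then $\Psi$ is the pull-back of the map $\varphi_H:S\to G/H$, $s\mapsto sH$, along $G\to G/H$. Completeness then means that $\varphi_H$ is a quasifibration. In this situation a $\tau$-invariant ideal of $\g$ contained in $\h$ may be factored out without affecting completeness. This follows from (Q1), since $S$ is a bundle over its image in the factor group.

For $a\in G$ put $\h^a=\Ad_a\h$, and let $\Psi^a$ be the map belonging to $(\g,\tau,\h^a)$. Then
\begin{equation}\label{conj}
\Psi^a(\tau(a)*s,\ aha^{-1})=\tau(a)\,\Psi(s,h)\,a^{-1}.
\end{equation}
Hence completeness depends only on the conjugacy class of $\h$.

Let $\q\supseteq\h$ be a subalgebra for which $Q$ is closed. The \emph{derived triples} with respect to $\q$ are the triples $(\g_a,\tau,\h_a)$, $a\in G$, with
\[ \g_a=\q^a\cap\tau(\q^a),\qquad\h_a=\h^a\cap\g_a. \]
If $s_0=g*1$ and $a=\tau(g)^{-1}$, then (\ref{conj}) moves $s_0$ to $1$ and transforms the part of $\Psi$ lying over the coset $s_0Q$ into the multiplication
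\begin{equation}\label{fibre}
(S\cap Q^a)\times H^a\to Q^a.
\end{equation}

\begin{Lemma}\label{reduction}
Let $(\g,\tau,\h)$ be transversal and let $\q$ be as above.
\begin{enumerate}
\item[\rm a)] One has $Q^a=G_aH^a$, and the derived triples are transversal.
\item[\rm b)] If $\h+\rad\q=\q$, then $\h_a+\rad\g_a=\g_a$.
\item[\rm c)] The orbit $S_a=G_a*1$ is a component of $S\cap Q^a$. If $(\g_a,\tau,\h_a)$ is complete, then $S_a\times H^a\to Q^a$ is a quasifibration.
\item[\rm d)] If $(\g,\tau,\q)$ and all derived triples are complete, then $(\g,\tau,\h)$ is complete.
\end{enumerate}
\end{Lemma}

\begin{proof}
In a), b) and c) we may assume $a=1$.

a) We have $\m\cap\q\subseteq\g_1$. For $x\in Q$ transversality gives $(\m\cap\q)+\Ad_x\h=\q$. Hence all double cosets $G_1xH$ are open in $Q$, and $Q=G_1H$. For $x\in G_1$ we intersect the same equation with $\g_1$ and obtain $(\m\cap\g_1)+\Ad_x\h_1=\g_1$.

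b) By hypothesis $\h$ contains a Levi subalgebra of $\q$. By Malcev's conjugacy theorem a Levi subalgebra $\bl$ of $\g_1$ lies in $\Ad_x\h$ for some $x\in Q$. According to a) we may take $x\in G_1$. Then $\Ad_x^{-1}\bl\subseteq\h_1$.

c) The set $S\cap Q$ is a fibre of the submersion $\varphi_Q$, and its tangent space at $s$ is $\m_s\cap\q$. Since $\tau_s(\q)=\tau(\Ad_s^{-1}\q)=\tau(\q)$, this space lies in $\g_1$ and therefore in $(1-\tau_s)\g_1$. Thus the orbits of $G_1$ on $S\cap Q$ are open, which is the first assertion.

The multiplication $G_1\times H\to Q$ is a bundle by a). The pull-back of $S_1\times H\to Q$ along this bundle is
\[ S_1\times D\times H\to G_1\times H,\qquad(s,d,h)\mapsto(sd,h), \]
where $D=G_1\cap H$ is a Lie group with identity component $H_1$. The map $S_1\times D\to G_1$ is a disjoint union of right translates of the quasifibration $S_1\times H_1\to G_1$. Hence it is a quasifibration, and (Q2) applies.

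d) We use (Q3) for $\Psi$ and $p:G\to G/Q$. The map $p\Psi$ is the projection onto $S$ followed by $\varphi_Q$, so it is a quasifibration. Since $G/Q$ is simply connected, the fibres of $\varphi_Q$ are non-empty and connected. Therefore every restriction occurring in (Q3) has the form (\ref{fibre}) with $S\cap Q^a=S_a$. It is a quasifibration by c).
\end{proof}

\begin{Lemma}\label{ideal}
Let $Q$ be closed and let $\q$ contain an ideal $\n$ of $\g$ with $\tau(\n)+\q=\g$. Then $(\g,\tau,\q)$ is complete.
\end{Lemma}

\begin{proof}
The group $\tau(N)$ is transitive on $G/Q$, and $\varphi_Q(x*s)=x\varphi_Q(s)$ for $x\in\tau(N)$. An equivariant map onto a homogeneous space is a submersion and a bundle.
\end{proof}

\section{Triples whose stabilizer contains a Levi subalgebra}

In this section we show that the radical of $\g$ causes no obstruction beyond transversality.

\begin{Prop}\label{levi}
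A transversal triple with $\h+\rad\g=\g$ is complete.
\end{Prop}

\begin{proof}
We use induction on $\dim\g$. The case $\h=\g$ is trivial. Otherwise let $\q$ be a maximal proper subalgebra containing $\h$. It is an ideal or its own normalizer, so $Q$ is closed. The derived triples are complete by Lemma \ref{reduction} a), b) and induction. By Lemma \ref{reduction} d) it remains to prove that $(\g,\tau,\q)$ is complete.

Let $\n$ be the largest ideal of $\g$ contained in $\q$. If $\tau(\n)\ne\n$, then $\tau(\n)+\q=\g$ and Lemma \ref{ideal} applies. Otherwise we factor out $\n$ and assume $\n=0$. Since $\q+\rad\g=\g$, the radical is not zero. The last non-zero term $\ba$ of its derived series is a $\tau$-invariant abelian ideal, and $\g=\ba+\q$. The centralizer of $\ba$ in $\q$ is an ideal of $\g$ and so vanishes. Hence $\g=\ba\rtimes\q$, and $\ba$ is a faithful $\q$-module. It is irreducible by the maximality of $\q$.

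It follows that $\q$ is reductive and that $H^1(\q,\ba)=0$. Indeed, either a central element of $\q$ acts invertibly on $\ba$, or Whitehead's lemma applies. So all subalgebras complementary to $\ba$ are conjugate. They form an affine space on which $\tau$ acts as an affine involution, and one of them is therefore $\tau$-invariant. After a conjugation we have $\tau(\q)=\q$.

Now $\m+\q=\g$ implies $\ba\subseteq\m$. For $X\in\m\cap\q$ we get $[X,\ba]\subseteq\bk\cap\ba=0$, so $X=0$. Thus $\m=\ba$ and $S=\exp\ba$, and $\varphi_Q$ is a diffeomorphism.
\end{proof}

Let $(\g,\tau,\h)$ be any transversal triple and let $\q$ be the preimage of $\hat\h$ in $\g$. Then $Q$ is closed. Since $[\hat\h,\hat\h]\subseteq\bar\h$ (\cite{borel}, Corollary 7.9), the subalgebra $\h+\rad\g$ contains $[\q,\q]$, and so $\h+\rad\q=\q$. By Lemma \ref{reduction} b) and Proposition \ref{levi} all derived triples are complete. We apply Lemma \ref{reduction} d), factor out $\rad\g$ from $(\g,\tau,\q)$ and obtain

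\begin{Theo}\label{hull}
A transversal triple $(\g,\tau,\h)$ is complete whenever the transversal triple $(\s,\tau,\hat\h)$ is complete.
\end{Theo}

\section{Triples with reductive stabilizers in semisimple Lie algebras}

An algebraic subalgebra of a semisimple Lie algebra $\g$ is reductive in $\g$ if its algebraic group has trivial unipotent radical. By Mostow's theorem such a subalgebra is invariant under a Cartan involution of $\g$ (cf.\ \cite{mostow1}). We denote the Cartan-Killing form by $\kappa$.

\begin{Prop}\label{reductive}
Let $(\g,\tau,\h)$ be transversal, let $\g$ be semisimple and let $\h$ be algebraic and reductive in $\g$. Then the triple is complete.
\end{Prop}

\begin{proof}
We take $G=\Int\g$ and show that $\Psi$ is a bundle. Its fibre over $x$ may be identified with $F(x)=S\cap xH$. Let $V(x)$ be the orthogonal complement of $\tau(\h)+\Ad_x\h$ with respect to $\kappa$. We claim that
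\begin{equation}\label{move}
F(b\,e^Yx\,h)=(b\,e^{Y/2})*F(x)\qquad\big(b\in\tau(H),\ Y\in V(x),\ h\in H\big).
\end{equation}
For $Y=0$ this is immediate. If $s\in F(x)$, then $\tau_s$ interchanges $\tau(\h)$ and $\Ad_s\h=\Ad_x\h$, and so it leaves $V(x)$ invariant. A vector of $V(x)$ fixed by $\tau_s$ is orthogonal to $\m_s+\Ad_s\h$, which equals $\g$ by (\ref{diff}). Hence $\tau_s=-1$ on $V(x)$, and $e^{Y/2}*s=e^Ys$. This gives $e^{Y/2}*F(x)\subseteq F(e^Yx)$. The opposite inclusion follows in the same way, because $-Y\in V(e^Yx)$. So (\ref{move}) holds.

Let $W$ be the set of points of $G$ near which $\Psi$ is trivial, an empty fibre being allowed. It is open, and by (\ref{move}) it is a union of double cosets $\tau(H)xH$. Since $G$ is connected, it suffices to show that the closure of every double coset meets $W$.

Choose a Cartan involution $\theta$ leaving $\h_1=\tau(\h)$ invariant, with Cartan decomposition $G=\exp(\p)U$. Choose $c\in G$ such that $\h_2=\Ad_c\h$ is $\theta$-invariant as well. Let $o$ be the base point of the Riemannian symmetric space $G/U$. The function $x\mapsto d(o,xc^{-1}o)$ is proper. On the closure of a given double coset it therefore attains its minimum, at a point $x_0=e^vuc$ with $v\in\p$ and $u\in U$. Replacing $c$ by $uc$ we may assume $u=1$. The geodesic $e^{tv}o$, $0\le t\le1$, is then a shortest connection between the submanifolds $H_1o$ and $e^vH_2o$, and so it is perpendicular to both. As $\h_1$ and $\h_2$ are $\theta$-invariant, this means $v\in(\h_1+\h_2)^\perp=V(c)$.

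We show that the map
\[ \mu:H_1\times V(c)\times H_2\to G,\qquad\mu(b,Y,b')=b\,e^Yb' \]
is a submersion at $(1,v,1)$. Put $A=\frac12\ad v$. This operator is symmetric for the scalar product $\langle X,Y\rangle=-\kappa(X,\theta Y)$. After translation by $e^{-v/2}$ on both sides, the differential of $\mu$ is
\[ (X_1,Y,X_2)\mapsto e^{-A}X_1+\frac{\sinh A}{A}\,Y+e^AX_2. \]
An element of its kernel satisfies
\[ (A\coth A)(X_1+X_2)+A(X_2-X_1)+Y=0. \]
We take the scalar product with $Z=X_1+X_2$. We have $\langle Y,Z\rangle=0$ and
\[ \langle A(X_2-X_1),Z\rangle=\langle AX_2,X_2\rangle-\langle AX_1,X_1\rangle=0, \]
because $2\langle AX_i,X_i\rangle=-\kappa(v,[X_i,\theta X_i])=0$. As $A\coth A$ is positive definite, it follows that $Z=0$. So the kernel has dimension at most $\dim(\h_1\cap\h_2)$, and the rank is at least $\dim(\h_1+\h_2)+\dim V(c)=\dim\g$.

A local section of $\mu$ now allows us to write every $x$ near $x_0$ as $x=b(x)\,e^{Y(x)}c\,h(x)$, where $b(x)\in\tau(H)$, $Y(x)\in V(c)$ and $h(x)\in H$ depend differentiably on $x$. By (\ref{move}) the elements $b(x)e^{Y(x)/2}$ carry $F(c)$ onto $F(x)$. Thus $x_0\in W$.
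\end{proof}

\section{Triples with stabilizers in parabolic subalgebras}

All obstructions to completeness come from parabolic subalgebras of $\tau$-invariant simple ideals. In this section we show that compact subalgebras detect them.

\begin{Lemma}\label{parabolic}
Let $\g$ be a non-compact simple Lie algebra not isomorphic to $sl_2(\R)$, let $\tau^2=1$, let $\bu$ be a $\tau$-invariant maximal compact subalgebra, and let $\q\neq\g$ be parabolic. Then there is $x\in U$ with
\[ [\bu,\bu]\not\subseteq(\m\cap\bu)+\Ad_x(\q\cap\bu). \]
\end{Lemma}

\begin{proof}
For the facts on restricted roots used here see \cite{knapp}. Let $\theta$ be the Cartan involution of $\bu$, with $\g=\bu\oplus\p$. It commutes with $\tau$. Choose a maximal abelian subspace $\ba\subseteq\p$ and simple restricted roots such that $\q$ is standard. Let $\n=\q^\perp$ be its nilradical.

There is a root $\alpha$ with $\g_\alpha\subseteq\n$ such that either $\dim\g_\alpha>1$, or $\langle\alpha,\gamma^\vee\rangle$ is odd for some root $\gamma$. To see this, take a simple root $\alpha_0$ occurring in $\n$. If the real rank is $1$, then $\dim\g_{\alpha_0}>1$, since $\g\not\cong sl_2(\R)$. Otherwise let $\beta$ be a simple root adjacent to $\alpha_0$. If $\langle\alpha_0,\beta^\vee\rangle=-1$, take $\alpha=\alpha_0$ and $\gamma=\beta$. If not, then $\langle\beta,\alpha_0^\vee\rangle=-1$, and we take $\alpha=\alpha_0+\beta$ and $\gamma=\alpha_0$.

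The centralizer of $\ba$ in $U$ is transitive on the unit sphere of $\g_\alpha$. Indeed, for $0\ne X\in\g_\alpha$ the representation theory of $sl_2$ gives $[\g_0,X]=\g_\alpha$, where $\g_0=(\g_0\cap\bu)\oplus\ba$ is the centralizer of $\ba$. Hence the orbits on the sphere are open, which settles the case $\dim\g_\alpha>1$. In the other case the element $-1$ of a $\theta$-invariant group $SL_2(\R)$ belonging to $\gamma$ acts on $\g_\alpha$ as $(-1)^{\langle\alpha,\gamma^\vee\rangle}=-1$.

Consequently the vectors $X+\theta X$, with $X$ a unit vector in $\g_\alpha$, lie in a single orbit $O$ of $U$ in $\bu$. We have $O=-O$. Since the central component is constant on $O$, it follows that $O\subseteq[\bu,\bu]$. Moreover $\tau(O)=O$. For there is $y\in U$ such that $\Ad_y\circ\,\tau$ leaves $\ba$ invariant. This automorphism carries $\alpha$ to a root of the same length, and such roots are conjugate under the Weyl group.

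The fixed algebra $\bk\cap\bu$ contains a regular element of the compact algebra $\bu$. So $\tau$ leaves a closed Weyl chamber of $\bu$ invariant. This chamber meets $O$ in exactly one point $Z$, and hence $Z\in\bk$. Write $Z=\Ad_x(X+\theta X)$ with $X\in\g_\alpha$. For $Y\in\q\cap\bu$ we have $\kappa(X+\theta X,Y)=2\kappa(X,Y)=0$. Thus the non-zero vector $Z\in[\bu,\bu]$ is orthogonal to $(\m\cap\bu)+\Ad_x(\q\cap\bu)$, and $\kappa$ is definite on $\bu$.
\end{proof}

An automorphism of order $2$ of $sl_2(\R)$ is either a Cartan involution or conjugate to the automorphism in the next lemma.

\begin{Lemma}\label{sl2}
If $\tau$ is the conjugation of $sl_2(\R)$ by $\diag(1,-1)$ and $\q$ is a $2$-dimensional subalgebra, then $(sl_2(\R),\tau,\q)$ is complete.
\end{Lemma}

\begin{proof}
Take $G=SL_2(\R)$. We may assume that $Q$ is upper triangular. Then
\[ S=\left\{\begin{pmatrix}a&2w-c\\ c&a\end{pmatrix};\ a^2+(c-w)^2=1+w^2\right\}, \]
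and $\varphi_Q$ assigns to such a matrix the ray through $(a,c)$. For fixed $w$ the point $(a,c)$ runs through a circle having the origin in its interior. Each ray meets this circle once and transversally. Hence $(\varphi_Q,w):S\to G/Q\times\R$ is a diffeomorphism.
\end{proof}

Now let $(\g,\tau,\h)$ be an arbitrary triple. Write $\s=\bigoplus\s_i$ as the sum of its simple ideals, and let $\bu=\bigoplus\bu_i$ be a $\tau$-invariant maximal compact subalgebra. We call $\s_i$ \emph{critical} if it is non-compact and $\tau$-invariant. We call it \emph{hyperbolic} if moreover $\s_i\cong sl_2(\R)$ and $\tau$ is a Cartan involution of $\s_i$; its symmetric space is then the hyperbolic plane. Let $\bu^\flat$ be the sum of the $\bu_i$ over the hyperbolic ideals and of the $[\bu_i,\bu_i]$ over the other critical ideals.

The triple is \emph{admissible} if for some choice of $\bu$ there is a subalgebra $\bc\subseteq\bu$, conjugate under $\Int\s$ to a subalgebra of $\hat\h$, such that
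\begin{equation}\label{adm}
\bu^\flat\subseteq(\bar\m\cap\bu)+\Ad_x\bc\quad\hbox{for all }x\in U.
\end{equation}
This property depends only on the conjugacy class of $\h$.

\begin{Theo}\label{complete}
Every admissible transversal triple is complete.
\end{Theo}

\begin{proof}
We use induction on $\dim\g$. By Theorem \ref{hull} we may assume $\g=\s$ and $\h=\hat\h$. By Proposition \ref{reductive} we may also assume that the algebraic group of $\h$ has a non-trivial unipotent radical. By the theorem of Borel and Tits \cite{boreltits} such a group lies in a proper parabolic subgroup defined over $\R$. After renumbering the ideals we therefore have
\[ \h\subseteq\q=\q_1\oplus\bigoplus_{i\ne1}\s_i \]
with a proper parabolic subalgebra $\q_1$ of $\s_1$. The group $Q$ is closed, and $G=UQ$ by the Iwasawa decomposition. We verify the two hypotheses of Lemma \ref{reduction} d).

\smallskip
\emph{The triple $(\g,\tau,\q)$ is complete.} If $\tau(\s_1)\ne\s_1$, this follows from Lemma \ref{ideal} with $\n=\tau(\s_1)$. Suppose that $\s_1$ is critical. Because of $G=UQ$, some conjugate of $\bc$ under $U$ lies in $\q$. We project (\ref{adm}) to $\s_1$ and find
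\[ \bu^\flat\cap\s_1\subseteq(\m\cap\bu_1)+\Ad_x(\q_1\cap\bu_1)\quad\hbox{for all }x\in U_1. \]
Lemma \ref{parabolic} yields $\s_1\cong sl_2(\R)$. Then $\q_1\cap\bu_1=0$, and the same inclusion shows that $\s_1$ is not hyperbolic. By transversality $\tau$ is not the identity on $\s_1$. So Lemma \ref{sl2} applies after the other ideals have been factored out.

\smallskip
\emph{The derived triples are complete.} They are transversal and have smaller dimension, so it suffices to prove that they are admissible. Our hypotheses remain valid when $\h$ and $\q$ are conjugated simultaneously. Hence we need only consider $\g'=\q\cap\tau(\q)$ and $\h'=\h\cap\g'$. Let $\s_0$ be the sum of the simple ideals different from $\s_1$ and $\tau(\s_1)$. The first step shows that $\bu^\flat\subseteq\s_0\subseteq\g'$.

By Lemma \ref{reduction} a) we have $G=UQ=UG'H$. After replacing $\bc$ by a conjugate under $U$ we may thus assume $\bc\subseteq\Ad_y\h\subseteq\q$ with $y\in G'$. Put $\bu'=\bu\cap\g'$ and $\bc'=\bc\cap\g'$, so that $\bc'\subseteq\Ad_y\h'$. Let $x\in U'$ and $Z\in\bu^\flat$. By (\ref{adm}) we can write $Z=X+Y$ with $X\in\m\cap\bu$ and $Y\in\Ad_x\bc\subseteq\q$. Then $X\in\m\cap\q\subseteq\g'$, and hence also $Y\in\g'$. This proves
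\begin{equation}\label{adm2}
\bu^\flat\subseteq(\m\cap\bu')+\Ad_x\bc'\quad\hbox{for all }x\in U'.
\end{equation}

It remains to pass to $\s'=\g'/\rad\g'$. If $\s_1$ is critical, then $\g'$ is the sum of $\s_0$ and the solvable algebra $\q_1\cap\tau(\q_1)$, and $\s'\cong\s_0$. Otherwise $\g'=\q_1\oplus\tau(\q_1)\oplus\s_0$ and $\s'\cong\bl\oplus\tau(\bl)\oplus\s_0$. Here $\bl$ is the commutator algebra of $\q_1\cap\theta(\q_1)$, and the Cartan involution $\theta$ of $\bu$ restricts to a Cartan involution of $\bl$. In both cases the critical ideals of $\s'$ are those of $\s_0$, and $\bu'$ maps onto a $\tau$-invariant maximal compact subalgebra of $\s'$. Therefore the image of (\ref{adm2}) in $\s'$ is condition (\ref{adm}) for $(\g',\tau,\h')$.
\end{proof}

\section{Real Bol algebras belonging to global Bol loops}

In this section $(\g,\tau,\h)$ is a Bol triple, and $\bu$ and $\bc$ are chosen as in the introduction. There is a $\tau$-invariant Levi subalgebra of $\g$ (cf.\ \cite{mostow2}), which we identify with $\s$. We put $\bu_0=[\bu,\bu]$.

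\medskip
First we assume that the Bol algebra is integrable. By Proposition \ref{global} the map $\Psi$ is a diffeomorphism, and (I) follows from (\ref{diff}). Since $G\cong S\times H$ as a manifold, both $S$ and $H$ are simply connected. In particular $G^\tau$ is connected.

The Levi and Cartan decompositions give a $\tau$-equivariant diffeomorphism $G\cong R\times U_0\times\bz\times\p$. Here $R$ is the radical, $\bz$ is the centre of $\bu$, and $\s=\bu\oplus\p$. The group $R^\tau$ is a connected subgroup of a simply connected solvable group, and so it is contractible. Hence the inclusions $U_0\to G$ and $U_0^\tau\to G^\tau$ are homotopy equivalences, and $S$ has the homotopy type of $U_0/U_0^\tau$. Let $H_0$ be a maximal compact subgroup of $H$. It is simply connected and therefore semisimple. The closed manifolds $U_0$ and $(U_0/U_0^\tau)\times H_0$ are homotopy equivalent, so they have the same dimension. Thus $\dim H_0=\dim U_0^\tau$, which gives (II).

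Let $\bar G=\Int\s$ and let $\bar S$ be the image of $S$ in $\bar G$. The map $S\cong G/H\to\bar G/\hat H$ is a bundle, and it factors through the bundle $S\to\bar S$. By (Q1) the map $\bar S\to\bar G/\hat H$ is a quasifibration. Its fibre $\bar S\cap\hat H$ is semialgebraic and has only finitely many path components. By (Q4) the images of $\pi_1(\bar S)$ and $\pi_1(\hat H)$ generate a subgroup of finite index in $\pi_1(\bar G)$. We identify $\pi_1(\bar G)\otimes\R$ with $\bu/\bu_0$. The image of $\pi_1(\hat H)$ spans the image of $\bc$. On the image of $\pi_1(\bar S)$ the involution $\tau$ acts as $-1$, because it inverts the elements of $\bar S$. This gives (III).

\medskip
Conversely we assume (I), so that the triple is transversal. If $\hat\h$ is reductive in $\s$, it is complete by Proposition \ref{reductive} and Theorem \ref{hull}. If $\s$ has no critical ideal, then $\bu^\flat=0$ and the triple is complete by Theorem \ref{complete}.

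Suppose now that also (II) holds, with a compact semisimple subalgebra $\h_0\subseteq\h$. By Malcev's theorem $\h_0$ is conjugate under $G$ to its image in $\s$. This image generates a compact subgroup of $\hat H$. So $\h_0$ is conjugate to a subalgebra $\bc_0$ of $\bc$, and $\bc_0=[\bc_0,\bc_0]\subseteq\bu_0$. By (I) we have $\m\cap\Ad_x\bc_0=0$ for all $x\in U$. Comparing dimensions we get
\[ \bu_0=(\m\cap\bu_0)\oplus\Ad_x\bc_0\subseteq(\m\cap\bu)+\Ad_x\bc. \]
If $\s$ has no hyperbolic ideal, then $\bu^\flat\subseteq\bu_0$ and (\ref{adm}) holds. In general we use (III) and the fact that $U$ acts trivially on $\bu/\bu_0$. They give $(\m\cap\bu)+\Ad_x\bc=\bu$ for all $x\in U$, and (\ref{adm}) holds again. In both cases the triple is complete by Theorem \ref{complete}. Together with Proposition \ref{global} this proves

\begin{Theo}\label{real}
A real Bol algebra is integrable if and only if an enveloping Bol triple satisfies {\rm(I)}, {\rm(II)} and {\rm(III)}. Then every enveloping Bol triple does, and the analytic loop $G/H$ is the unique simply connected differentiable Bol loop with this tangent algebra.

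If $\s$ has no hyperbolic ideal, then {\rm(I)} and {\rm(II)} suffice. If $\s$ has no critical ideal, or if $\hat\h$ is reductive in $\s$, then {\rm(I)} suffices.
\end{Theo}

\section{Complex Bol algebras belonging to global Bol loops}

In this section $\g$, $\tau$ and $\h$ are complex. We first show by induction on $\dim\g$ that every transversal complex Bol triple is complete. The map $\Psi$ is then biholomorphic, and $G/H$ is a complex analytic loop.

Let $\q\ne\g$ be a complex subalgebra containing $\h$ such that $Q$ is closed. The derived triples are transversal complex Bol triples, so they are complete by induction. By Lemma \ref{reduction} d) we are finished whenever $(\g,\tau,\q)$ is complete.

Consider the complex algebraic hull of $\bar\h$ in $\s$. If it equals $\s$, then $\bar\h=\s$ and Proposition \ref{levi} applies. If it is proper and reductive in $\s$, we take its preimage for $\q$ and apply Proposition \ref{reductive}. Otherwise $\h$ lies in the preimage $\q$ of a maximal parabolic subalgebra $\q_1$ of a simple ideal $\s_1$. If $\tau(\s_1)\ne\s_1$, we factor out the radical and apply Lemma \ref{ideal}.

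There remains the case $\tau(\s_1)=\s_1$. The triple $(\s_1,\tau,\q_1)$ is transversal. Passing to orthogonal complements, we see that no non-zero element of the fixed algebra $\bk_1$ of $\tau$ in $\s_1$ is conjugate to an element of the nilradical $\n$ of $\q_1$. Choose a $\tau$-invariant Borel subalgebra and a $\tau$-invariant Cartan subalgebra in it. A standard nilradical contains the root spaces of the highest root and of the highest short root. Root vectors belonging to roots of equal length are conjugate. So $\bk_1$ contains no root vector.

If $\tau$ fixed two adjacent simple roots, it would act as $-1$ on both root spaces and would fix their bracket, which is impossible. By inspection of the Dynkin diagrams, $\s_1=sl_n(\C)$, and either $n=2$ or $\tau$ is outer. The symplectic algebra contains nilpotent matrices of rank $1$, so we may assume $\tau(X)=-X^t$ on $\s_1$. The subalgebra $\q_1$ is the stabilizer of a subspace of some dimension $j$. If $2\le j\le n-2$, then both $\n$ and $so_n(\C)$ contain a matrix of rank $2$ and square $0$, and these matrices are conjugate. Hence $j=1$ or $j=n-1$. Composing the identification of $\s_1$ with $\tau$ if necessary, we may assume that $\q_1$ is the stabilizer of a line $\C v$.

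In this case we prove directly that the local diffeomorphism $\Psi$ is bijective. The projection $\pi:G\to SL_n(\C)$ has a connected and simply connected kernel. It makes $S$ a bundle over the manifold $\Sigma$ of symmetric matrices of determinant $1$. The fibres are connected, because $\Sigma\cong SL_n(\C)/SO_n(\C)$ is simply connected. Every line is the image of $\C v$ under some element of $\Sigma$. So every coset of $Q$ meets $S$. The maps (\ref{fibre}) are surjective by Lemma \ref{reduction} c) and (Q4), and therefore $\Psi$ is surjective.

Now let $s_0=g*1$ satisfy $v^t\pi(s_0)v\ne0$, and put $a=\tau(g)^{-1}$. Then $\pi(Q^a)$ is the stabilizer of the non-isotropic line $\C\pi(g)^tv$. In an orthonormal basis beginning with a vector of this line, $\Sigma\cap\pi(Q^a)$ consists of the block diagonal matrices $\diag(\det M^{-1},M)$, with $M$ symmetric and invertible. This set is connected. It contains the closed path $\diag(e^{it},e^{-it},1,\dots,1)$, which generates the fundamental group of $\pi(Q^a)$. Hence $S\cap Q^a=S_a$, and $\pi_1(S_a)\to\pi_1(Q^a)$ is surjective. By Lemma \ref{reduction} c) and (Q4), the discrete fibres of (\ref{fibre}) are single points.

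Thus $(s_0,h)$ is the only preimage of $s_0h$, for every $h\in H$. These pairs are dense in $S\times H$. On the other hand, the points which share their image with another point form an open set, since $\Psi$ is a local diffeomorphism. This set must be empty. So $\Psi$ is bijective, and the induction is finished.

\medskip
Next we compare (I) with the identity (\ref{identity}). Put
\[ \Delta(g)=\det(\pr\circ\Ad_g|_{\m}),\qquad\ell(X)=\tr(\pr\circ\ad X|_{\m}). \]
Condition (I) says that $\Delta$ has no zero on $G$. If this holds, then $t\mapsto\Delta(\exp tX)$ is an entire function of exponential type without zeros. By Hadamard's factorization theorem it equals $e^{t\ell(X)}$, which is (\ref{identity}).

Conversely assume (\ref{identity}). If $\ad X$ is nilpotent, then $e^{t\ell(X)}$ is a polynomial in $t$, and so $\ell(X)=0$. The algebra $[\g,\g]$ is the sum of a Levi subalgebra and $[\g,\rad\g]$, and hence is spanned by such elements. Therefore $\ell$ is the differential of a character $G\to\C^*$. This character agrees with $\Delta$ near $1$, hence everywhere, and (I) follows.

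Finally we may choose the triple with $\g=\m+[\m,\m]$. Write $X=\sum x_ie_i+\sum x_{ij}[e_i,e_j]$ in terms of a basis of $\m$. By the Jacobi identity $(\ad X)^re_k$ is a sum of iterated triple products of the $e_i$ and of brackets of two such products. The projection turns these brackets into binary products. So the Taylor coefficients of (\ref{identity}) in the $x_i$ and $x_{ij}$ are universal polynomials in the structure constants of the Bol algebra. Since (I) is necessary by Theorem \ref{real}, we have proved

\begin{Theo}
For a complex Bol algebra the following are equivalent: it is tangent to a complex analytic global Bol loop; it satisfies {\rm(I)}; it satisfies {\rm(\ref{identity})}. In particular the integrable Bol algebra structures on $\C^n$ form a Zariski closed set.
\end{Theo}

\section{Construction of local Bol loops without global extension}

Let $\g=sl_2(\R)$, let $\tau(X)=-X^t$ and let $\h$ be spanned by a nilpotent matrix. The elements of $\m$ are diagonalizable, so (I) holds. Since $\bu=so_2(\R)$ is abelian, (II) holds too. But $\m\cap\bu=0$ and $\bc=0$, so (III) fails. The two cases which are excluded by a limit argument in \cite{figula1}, Sections 5 and 7, have this triple as $(\s,\tau,\hat\h)$.

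Let $\g=sl_2(\C)$, regarded as a real algebra, and let $\tau(X)=-\bar X^t$. Let $\h$ consist of the upper triangular matrices with purely imaginary diagonal. A non-zero element of $\m$ has non-zero real eigenvalues, so (I) holds. Condition (III) holds because $\bu=su_2$ is semisimple. But $\h$ is solvable, and (II) fails.

For solvable $\g$ the conditions (II) and (III) are void. The following family shows that (I) can fail, and that over $\R$ it can depend on arithmetic properties of the structure constants. For $\omega\in\R$ put
\[ D=\diag(1,1,\omega,\omega),\qquad
T=\begin{pmatrix}0&1&1&0\\-1&0&0&1\\-1&0&0&1\\0&-1&-1&0\end{pmatrix}. \]
Let $\g=\R E\ltimes(\R^4\times\R^4)$, with abelian ideal $\R^4\times\R^4$ and $[E,(x,y)]=(-Dy,Dx)$. Put
\[ \tau(E)=-E,\qquad\tau(x,y)=(x,-y),\qquad\h=\{(x,Tx);\ x\in\R^4\}. \]
This Bol triple envelops a $5$-dimensional Bol algebra $B_\omega$, whose structure constants are polynomials in $\omega$.

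The conjugates of $\h$ are the spaces $e^{t\ad E}\h$. Such a space meets $\m$ trivially if and only if the matrix $\cos tD-(\sin tD)T$ is invertible. We expand the determinant by the principal minors of $T$. Those of odd order vanish, and $\det T=0$. This gives
\[ \det\big(\cos tD-(\sin tD)T\big)=\cos^2t\,\cos^2\omega t+(\sin t\,\cos\omega t+\cos t\,\sin\omega t)^2. \]
The right side vanishes exactly when $\cos t=\cos\omega t=0$. Such a $t$ exists if and only if $\omega$ is a quotient of two odd integers. These quotients form a dense subset of $\R$ with dense complement. From Theorem \ref{real} we therefore obtain

\begin{Theo}
None of the conditions {\rm(I)}, {\rm(II)}, {\rm(III)} follows from the other two. The Bol algebra $B_\omega$ is integrable if and only if $\omega$ is not a quotient of two odd integers. In particular the integrable Bol algebra structures on $\R^5$ do not form a semialgebraic set.
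\end{Theo}

\begin{thebibliography}{99}

\bibitem{borel} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, New York, 1991.

\bibitem{boreltits} A. Borel, J. Tits, \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I, \emph{Invent. Math.} 12 (1971), 95--104.

\bibitem{dold} A. Dold, R. Thom, Quasifaserungen und unendliche symmetrische Produkte, \emph{Ann. of Math.} 67 (1958), 239--281.

\bibitem{falcone} G. Falcone, \'A. Figula, E. K\'asa, G. Mattana, P. T. Nagy, Three-dimensional simple real Bol algebras, arXiv:2608.23015.

\bibitem{figula1} \'A. Figula, $3$-dimensional Bol loops as sections in non-solvable Lie groups, arXiv:1507.00124.

\bibitem{figula2} \'A. Figula, $3$-dimensional Bol loops corresponding to solvable Lie triple systems, arXiv:1506.09139.

\bibitem{figula3} \'A. Figula, Bol loops as sections in semi-simple Lie groups of small dimension, arXiv:1507.00615.

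\bibitem{grishkov} A. Grishkov, G. P. Nagy, Algebraic Bol loops, \emph{Forum Math.} 23 (2011), 655--668.

\bibitem{kerdman} F. S. Kerdman, Analytic Moufang loops in the large, \emph{Algebra i Logika} 18 (1979), 523--555.

\bibitem{knapp} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, Boston, 2002.

\bibitem{kobayashi} T. Kobayashi, Proper action on a homogeneous space of reductive type, \emph{Math. Ann.} 285 (1989), 249--263.

\bibitem{kuzmin} E. N. Kuzmin, On the connection between Mal'tsev algebras and analytic Moufang loops, \emph{Algebra i Logika} 10 (1971), 3--22.

\bibitem{loos} O. Loos, \emph{Symmetric Spaces I}, Benjamin, New York, 1969.

\bibitem{matsuki} T. Matsuki, Double coset decompositions of reductive Lie groups arising from two involutions, \emph{J. Algebra} 197 (1997), 49--91.

\bibitem{miebach} C. Miebach, Matsuki's double coset decomposition via gradient maps, \emph{J. Lie Theory} 18 (2008), 555--580.

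\bibitem{miheev} P. O. Miheev, L. V. Sabinin, Quasigroups and differential geometry, in: \emph{Quasigroups and Loops: Theory and Applications}, Heldermann, Berlin, 1990, 357--430.

\bibitem{mostow1} G. D. Mostow, Self-adjoint groups, \emph{Ann. of Math.} 62 (1955), 44--55.

\bibitem{mostow2} G. D. Mostow, Fully reducible subgroups of algebraic groups, \emph{Amer. J. Math.} 78 (1956), 200--221.

\bibitem{gpnagy} G. P. Nagy, A class of simple proper Bol loops, \emph{Manuscripta Math.} 127 (2008), 81--88.

\bibitem{ptnagy} P. T. Nagy, Moufang loops and Malcev algebras, \emph{Sem. Sophus Lie} 3 (1993), 65--68.

\bibitem{loops} P. T. Nagy, K. Strambach, \emph{Loops in Group Theory and Lie Theory}, de Gruyter, Berlin, 2002.

\bibitem{onishchik} A. L. Onishchik, Decompositions of reductive Lie groups, \emph{Math. USSR Sbornik} 9 (1969), 515--554.

\end{thebibliography}

\end{document}
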